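\documentclass[letterpaper,11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pk}{\mathfrak{a}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of collapse]{A short proof of collapse in\\ harmonic activation and transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

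\begin{document}

\begin{abstract}
Harmonic activation and transport (HAT) rearranges an $n$-element subset of $\Z^2$ by picking an element according to harmonic measure from infinity and letting it walk at random until it tries to step onto another. Calvert, Ganguly, and Hammond proved that HAT collapses: with high probability, a diameter of $d$ falls below a tower function of $n$ within $(\log d)^{1+o_n(1)}$ steps.

We deduce this theorem from a one-step drift inequality for an explicit function of the configuration. The proof uses only standard properties of the potential kernel, and it requires no bound on the least positive value of harmonic measure. It also gives a stronger conclusion. The diameter falls to $n^{120n}$ in an expected time of at most $n^{16n}\log d$, and the order $\log d$ is optimal for $n\geq 4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

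\section{Introduction}\label{sec: intro}

\subsection{Harmonic activation and transport}

Let $\P_x$ be the law of simple random walk $(S_j)_{j\geq 0}$ on $\Z^2$ started at $x$, and let $\tau_A=\inf\{j\geq 1: S_j\in A\}$. If $A$ is finite and nonempty, then $\P_x(S_{\tau_A}=y)$ has a limit $\H_A(y)$ as $|x|\to\infty$ \cite[Theorem 2.1.3]{Law}. The probability measure $\H_A$ is the harmonic measure of $A$. Calvert, Ganguly, and Hammond \cite{CGH} used it to define the following Markov chain. Throughout, $n\geq 2$, a \emph{configuration} is an $n$-element subset of $\Z^2$, and its elements are \emph{particles}. Distances are Euclidean.

\begin{definition}[Harmonic activation and transport]
A step of HAT from the configuration $U_t$ has two parts.
\begin{enumerate}
\item[] \textbf{Activation}. A particle $X$ is drawn with law $\H_{U_t}$.
\item[] \textbf{Transport}. A random walk is run from $S_0=X$ until $\tau=\tau_{U_t\setminus\{X\}}$, and
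\[ U_{t+1}=(U_t\setminus\{X\})\cup\{S_{\tau-1}\}. \]
\end{enumerate}
We write $\PP_U$ and $\EE_U$ for probability and expectation when $U_0=U$.
\end{definition}

The transported particle comes to rest beside the particle at $S_\tau$, so a step adds at most one to the diameter. The main theorem of \cite{CGH} shows that a large diameter is lost far more quickly than it can be gained. To state it, set
\[ \TT(r)=\inf\{t\geq 1:\diam(U_t)\leq r\}, \]
and define the towers $\theta_0(r)=r$ and $\theta_{k+1}(r)=\theta_k(r)+e^{\theta_k(r)}$.

\begin{theorem}[{Collapse; \cite[Theorem 1.5]{CGH}}]\label{thm: collapse}
For a universal constant $c>0$, every $n\geq 2$, and every $n$-element configuration $U$ of diameter $d>\theta_{4n}(cn)$,
\[ \PP_U\Big(\TT(\theta_{4n}(cn))\leq(\log d)^{1+n^{-2}}\Big)\geq 1-e^{-n}. \]
\end{theorem}

Our aim is a short proof of this theorem. It will follow, for any $c\geq 1$, from Markov's inequality and the next result.

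\begin{theorem}\label{thm: mean}
If $U$ is an $n$-element configuration of diameter $d>n^{120n}$, then
\[ \EE_U\,\TT(n^{120n})\leq n^{16n}\log d. \]
\end{theorem}

In words, the tower of height $4n$ can be replaced by $e^{O(n\log n)}$ and, for fixed $n$, collapse takes $O(\log d)$ steps on average. This order cannot be improved when $n\geq 4$ (Remark~\ref{rem: sharp}). The numbers $16$ and $120$ are chosen for convenience.

Collapse is used in \cite{CGH} to construct the stationary distribution and to bound its tail. Theorem~\ref{thm: mean} sharpens that bound.

\begin{theorem}\label{thm: stat}
Viewed up to translation, HAT on $n$-element configurations has a unique stationary distribution $\pi_n$, and it converges to $\pi_n$ from every initial configuration. For $r\geq 2n^{120n}$,
\[ \pi_n(\diam\geq r)\leq\exp\left(-\frac{r}{8n^{16n}\log r}\right). \]
\end{theorem}

\subsection{Harmonic measure and transport across a gap}

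To our knowledge, the only earlier proof of Theorem~\ref{thm: collapse} is the original one. It relies on two estimates for an arbitrary $n$-element set: every positive value of harmonic measure is at least $e^{-Cn\log n}$, and escape to a distance $d$ has probability at least of order $1/(n^2\log d)$ from some element, when $d$ is at least twice the diameter \cite[Theorems 1.9 and 1.12]{CGH}. These are applied to exponentially separated clusters, which are followed until all but one have emptied. The argument is then repeated at a smaller scale.

Cai, Kozma, Procaccia, and Zhang \cite{CKPZ} improved the harmonic measure bound to $e^{-Cn}$ by removing vertices one at a time, and Cai, Procaccia, and Zhang \cite{CPZ} found the exact exponential rate. Either result can replace the first estimate, but the escape estimate and the analysis of clusters remain. In another direction, Calvert \cite{Cal} showed that HAT is transient in dimensions five and higher when $n\geq 4$.

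We avoid extremal values of harmonic measure by asking a narrower question: \emph{How likely is one step of HAT to carry a particle across a gap which is nearly as wide as the configuration?}

\begin{definition}
A \emph{cut} of a configuration $U$ of diameter $d$ is a partition $(A,B)$ of $U$ into two nonempty sides. It is \emph{wide} if $\dist(A,B)\geq d^{1-1/(2n)}$.
\end{definition}

\begin{theorem}\label{thm: cross}
If $U$ has diameter $d\geq e^{40n}$ and $(A,B)$ is a wide cut of $U$, then the first step of HAT satisfies
\[ \PP_U(X\in A,\ S_\tau\in B)\geq\frac{1}{16n^2\log d}. \]
\end{theorem}

Nothing is assumed about the diameter or the shape of either side. For this reason we will not need to cluster the configuration.

\subsection*{Organization}
Section~\ref{sec: overview} explains the argument and identifies the ideas it borrows. Section~\ref{sec: cross} proves Theorem~\ref{thm: cross}, and Section~\ref{sec: spread} introduces a measure of how spread out a set is. Section~\ref{sec: collapse} combines the two to prove Theorems~\ref{thm: collapse} and~\ref{thm: mean}. Section~\ref{sec: stat}, which is not needed for collapse, proves Theorem~\ref{thm: stat}. No result of \cite{CKPZ,CPZ,Cal,CGH} is used in the proofs.

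\section{Conceptual overview}\label{sec: overview}

\subsection{A function which decreases on average}

A configuration of large diameter has a wide cut $(A,B)$, and we would like to see $A$ lose all of its particles. By Theorem~\ref{thm: cross}, it loses one at a rate of at least $1/\log d$, up to a factor depending on $n$. If it gained particles at a comparable rate, then $\lambda^{-|A|}\log d$ would have a positive drift for large $\lambda$, because a loss multiplies this quantity by $\lambda$ while a gain can at worst erase it. The drift would be bounded below independently of $d$. Our function $\Psi$ is a version of this quantity, maximized over cuts.

There are two obstacles. First, a particle of $B$ at distance $r$ from all the others may, once activated, cross to $A$ with a probability of order $\log r/\log d$. This is too large when $r$ is large. Second, $\Psi$ may fall by an amount of order $\log d$ when a side loses its last particle, since the cut then disappears.

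Both obstacles involve the activation of a particle which is far from the rest, and such an activation makes the configuration less spread out. We measure spread by a function $L$ which, roughly, counts the squares needed to cover the configuration at each large dyadic scale. Removing a particle at a large distance $r$ from the rest lowers $L$ by an amount of order $\log r$. Placing it beside another particle raises $L$ very little. The decrease in $L$ pays for both obstacles, so $L-\Psi$ has a uniformly negative drift whenever the diameter is large. Since $L-\Psi$ is bounded below and is initially $O(n\log d)$, the diameter cannot stay large for more than $O_n(\log d)$ steps on average.

\subsection{Ideas taken from earlier work}

Following the number of particles in one part of the configuration, and comparing it to a biased one-dimensional walk, is the strategy of \cite[Section 6.2]{CGH}. The weight $\lambda^{-|A|}$ is the usual exponential test function for such a walk, and the set $F$ in the proof of Theorem~\ref{thm: cross} resembles the ``midway point'' of that paper. Lemma~\ref{lem: back} is the optional stopping bound of \cite[Section 6.3]{CGH}, in a slightly different form. The formula for harmonic measure in Lemma~\ref{lem: green} is classical \cite[Section 14]{Spi} and is also used in \cite[Section 4]{CGH}. Bounding a hitting time by a drift inequality goes back to Foster \cite{Fos}. Our contributions are the direct proof of Theorem~\ref{thm: cross} and the function $L-\Psi$.

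\section{Crossing probability estimates}\label{sec: cross}

This section bounds the probability of crossing a cut from below and from above. We use the following facts about the potential kernel $\pk$ of the walk. It is even, it vanishes at the origin $o$, and $\E_z\pk(S_1)-\pk(z)=\1(z=o)$ \cite[Chapter III]{Spi}. There is a constant $\kappa\in(1.02,1.03)$ such that $|\pk(z)-\frac2\pi\log|z|-\kappa|\leq 0.07|z|^{-2}$ for $z\neq o$ \cite{KS}. In particular,
\begin{equation}\label{eq: pk}
\log|z|\leq\tfrac\pi2\,\pk(z)\leq\log|z|+2\qquad\text{for $z\neq o$.}
\end{equation}
Lastly, let $G_B(u,x)$ be the expected number of visits to $x$ before $\tau_B$ by a walk from $u$, counting time zero. By \cite[P11.6]{Spi},
\begin{equation}\label{eq: G}
G_{\{v\}}(x,x)=2\pk(x-v)\qquad\text{for $x\neq v$.}
\end{equation}

\subsection{The lower bound}

We begin by recalling how harmonic measure is expressed through $\pk$.

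\begin{lemma}\label{lem: green}
Let $U$ be a configuration and let $u\in U$. The function
\[ g(z)=\sum_{y\in U}\H_U(y)\big(\pk(z-y)-\pk(u-y)\big) \]
is nonnegative, vanishes on $U$, and is harmonic off $U$. Moreover, $\H_U(x)=\E_x\,g(S_1)$ for $x\in U$.
\end{lemma}

\begin{proof}
For $x\in U$, the function $f(z)=\pk(x-z)-\pk(u-z)$ is harmonic off $U$ and tends to zero at infinity. By recurrence and optional stopping, $f(z)=\E_z f(S_{\tau_U})$ for $z\notin U$. Letting $|z|\to\infty$ gives $0=g(x)$. The identity $\E_z g(S_1)-g(z)=\H_U(z)$, valid for all $z$, now gives harmonicity off $U$ and the formula for $\H_U(x)$. Since $g(z)\to\infty$ as $|z|\to\infty$, the minimum principle shows that $g\geq 0$.
\end{proof}

The key observation is that some particle has harmonic measure at least $1/n$, and this forces $g$ to be of order at least $(\log d)/n$ in the middle of a wide cut. It does not matter which side contains that particle. Consequently, any particle with a good chance of crossing also has a good chance of being activated.

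\begin{proof}[Proof of Theorem~\ref{thm: cross}]
Write $\rho=\dist(A,B)$, and $p(x)=\P_x(\tau_B<\tau_A)$ for $x\in A$.

\emph{Step 1: Activation.} Choose $u$ in Lemma~\ref{lem: green} so that $\H_U(u)\geq 1/n$, and let $F$ be the set of sites at distance at least $\rho/3$ from $U$. Because $\pk(u-u)=0$, the bounds \eqref{eq: pk} give, for $z\in F$,
\[
\tfrac\pi2\,g(z)\geq\log\frac\rho3-\Big(1-\frac1n\Big)(\log d+2)\geq\frac{\log d}{2n}-4\geq\frac{2\log d}{5n}.
\]
The second inequality holds because the cut is wide, and the third because $\log d\geq 40n$. Hence $g\geq(\log d)/(4n)$ on $F$.

Every path from $A$ to $B$ meets $F$. Indeed, its first site at distance at least $\rho/3$ from $A$ is at distance at least $2\rho/3-1\geq\rho/3$ from $B$. Optional stopping of the nonnegative martingale $(g(S_{j\wedge\tau_U}))_{j\geq 1}$ therefore yields
\begin{equation}\label{eq: act}
\H_U(x)=\E_x\,g(S_1)\geq\frac{\log d}{4n}\,\P_x(\tau_F<\tau_U)\geq\frac{\log d}{4n}\,p(x)\qquad\text{for $x\in A$.}
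\end{equation}

\emph{Step 2: Transport.} Fix $w\in A$ and $v\in B$. By \eqref{eq: pk} and \eqref{eq: G}, each $x\in A$ satisfies
\[ G_B(w,x)\leq G_B(x,x)\leq G_{\{v\}}(x,x)\leq 2\log d. \]
Decomposing a walk from $w$ at its last visit to $A$ before $\tau_B$, we obtain
\begin{equation}\label{eq: last}
1=\sum_{x\in A}G_B(w,x)\,p(x)\leq 2\log d\,\sum_{x\in A}p(x).
\end{equation}

\emph{Conclusion.} A particle activated at $x\in A$ crosses to $B$ with probability at least $p(x)$. By \eqref{eq: act}, the Cauchy--Schwarz inequality, and \eqref{eq: last},
\[
\PP_U(X\in A,\ S_\tau\in B)\geq\frac{\log d}{4n}\sum_{x\in A}p(x)^2\geq\frac{\log d}{4n^2}\Big(\sum_{x\in A}p(x)\Big)^2\geq\frac{1}{16n^2\log d}.\qedhere
\]
\end{proof}

\subsection{The upper bound}

For $x\in U$, write $r_x=\dist(x,U\setminus\{x\})$. An activated particle is unlikely to cross a large gap unless $r_x$ is large.

\begin{lemma}\label{lem: back}
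If $(A,B)$ is a cut of $U$ with $\rho=\dist(A,B)>1$, then
\[ \P_x\big(S_{\tau_{U\setminus\{x\}}}\in A\big)\leq\frac{\log r_x+2}{\log\rho}\qquad\text{for $x\in B$.} \]
\end{lemma}

\begin{proof}
We may assume that $r_x<\rho$, so there is a particle $y\in B$ with $|x-y|=r_x$. Stopped at $\tau_{U\setminus\{x\}}$, the process $\frac\pi2\pk(S_j-y)$ is a nonnegative martingale. By \eqref{eq: pk}, its initial value is at most $\log r_x+2$, and its final value is at least $\log\rho$ if the walk stops in $A$. Optional stopping gives the claim.
\end{proof}

\section{Measuring the spread of a set}\label{sec: spread}

For the rest of the paper, we fix
\[ \lambda=n^{15},\qquad\delta=\lambda^{-n},\qquad m=2\log(1/\delta)=30n\log n,\qquad R=e^{4m}=n^{120n}. \]
Note that $m>41$, which implies $2^{2-m}\leq e^{-m/2}=\delta$. Note also that $R=\delta^{-8}\geq e^{40n}$.

\begin{definition}[Spread]
Let $Q_k=\{0,\dots,2^k-1\}^2$. For a finite, nonempty $W\subset\Z^2$, define
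\[ L(W)=\sum_{k\geq m}\left(\frac{|W+Q_k|}{|Q_k|}-1\right), \]
where $k$ ranges over integers and $W+Q_k=\bigcup_{w\in W}(w+Q_k)$.
\end{definition}

The spread of a singleton is zero. We will only need to know how the spread changes when one site is added. The scales below $m$ are omitted so that adding a neighbor of $W$ costs at most $\delta$.

\begin{lemma}\label{lem: spread}
If $x\notin W$ and $r=\dist(x,W)$, then
\[ \max\{0,\ \log r+2-m\}\leq L(W\cup\{x\})-L(W)\leq\delta+2\log r. \]
\end{lemma}

\begin{proof}
Adding $x$ increases the $k$\textsuperscript{th} summand by the fraction $D_k$ of the square $x+Q_k$ which lies outside $W+Q_k$.

Compare this square with $y+Q_k$, where $y\in W$ is nearest to $x$. At most $2r$ of its rows and columns are uncovered, so $D_k\leq\min\{1,2^{1-k}r\}$. Let $\phi(s)=\sum_{k\geq m}\min\{1,2^{1-k}s\}$, which is continuous and piecewise linear. We have $\phi(1)\leq 2^{2-m}\leq\delta$. Also, $s\phi'(s)\leq 2$, since $s\phi'(s)$ is a geometric series with ratio $\frac12$ and terms at most one. Integrating gives $\phi(r)\leq\delta+2\log r$, which is the upper bound. In particular, $L$ is finite.

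Since $D_k\geq 0$, it suffices to prove the lower bound when $\log r>m-2>39$. In this case, $\log_2r\geq\log r+4$. We have $D_k=1$ whenever $2^{k+1}\leq r$, and the number of such $k\geq m$ is at least $\log_2r-m-2\geq\log r+2-m$.
\end{proof}

\section{The expected time of collapse}\label{sec: collapse}

For a configuration $U$ of diameter $d$, define
\[
\Psi(U)=\max_{(A,B)}\ \lambda^{-|A|}\log^+\frac{\dist(A,B)}{d^{1-1/(2n)}}
\qquad\text{and}\qquad
V(U)=m+L(U)-\Psi(U).
\]
The maximum is over the cuts of $U$, and $\log^+=\max\{\log,0\}$, so only wide cuts contribute.

\begin{proposition}\label{prop: drift}
The function $V$ is nonnegative. If $U$ has diameter $d>R$, then
\[ V(U)\leq 2n\log d\qquad\text{and}\qquad\EE_UV(U_1)\leq V(U)-\delta. \]
\end{proposition}

We first deduce the collapse theorems from the proposition.

\subsection{Proving Theorems~\ref{thm: collapse} and~\ref{thm: mean}}

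\begin{proof}[Proof of Theorem~\ref{thm: mean}]
Write $\TT=\TT(R)$. By Proposition~\ref{prop: drift}, $V(U_{t\wedge\TT})+\delta\,(t\wedge\TT)$ is a supermartingale and $V\geq 0$. Hence $\delta\,\EE_U[t\wedge\TT]\leq 2n\log d$ for every $t$. Let $t\to\infty$ and use $2n/\delta\leq n^{16n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: collapse}]
Let $c\geq 1$ and $\theta=\theta_{4n}(cn)$. For $n\geq 2$,
\[ \log\log\theta\geq\theta_2(n)\geq e^{e^n}\geq e^{3n}\geq 18n^4. \]
It follows that $\theta\geq R$ and that, if $d>\theta$, then $(\log d)^{n^{-2}}\geq e^{18n^2}\geq e^nn^{16n}$. By Markov's inequality and Theorem~\ref{thm: mean},
\[
\PP_U\Big(\TT(\theta)>(\log d)^{1+n^{-2}}\Big)\leq\PP_U\big(\TT(R)>e^nn^{16n}\log d\big)\leq e^{-n}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop: drift}}

Let $U$ have diameter $d$, and write $\psi=\Psi(U)$.

\emph{Step 1: The sizes of $\Psi$ and $V$.} Every cut has $|A|\geq 1$ and $\dist(A,B)\leq d$, so
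\begin{equation}\label{eq: psi up}
0\leq\lambda\psi\leq\frac{\log d}{2n}\leq\frac{\log d}{4}.
\end{equation}
Take $u,v\in U$ with $|u-v|=d$, and build $U$ one site at a time, starting with $u$ and $v$. Lemma~\ref{lem: spread} gives
\[ \log d-m\leq L(U)\leq(n-1)(\delta+2\log d). \]
The lower bound and \eqref{eq: psi up} show that $V(U)\geq 0$. From now on, assume that $d>R$, so that $m\leq\frac14\log d$. The upper bound then shows that $V(U)\leq 2n\log d$.

The $n$ numbers $|x-u|$, for $x\in U$, include $0$ and $d$. In increasing order, two consecutive ones must differ by at least $d/n$. Splitting $U$ there gives a cut with $\dist(A,B)\geq d/n$ and $|A|\leq n-1$. Since $\log d\geq 4n\log n$,
\begin{equation}\label{eq: psi low}
\psi\geq\lambda^{1-n}\Big(\frac{\log d}{2n}-\log n\Big)\geq\lambda\delta\,\frac{\log d}{4n}.
\end{equation}

\emph{Step 2: The effect of one step.} Fix a cut $(A,B)$ which attains $\psi$, and let $\rho=\dist(A,B)$. The cut is wide because $\psi>0$. In particular, $\rho\geq d^{3/4}\geq\delta^{-6}$. Run one step of HAT, and define
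\[
\xi=\1(X\in A,\ S_\tau\in B)-\1(X\in B,\ S_\tau\in A)
\qquad\text{and}\qquad
J=L(U)-L(U\setminus\{X\}).
\]
In words, $\xi$ is the net number of particles lost by $A$, and $J$ is the spread lost at activation. The new site is at distance one from $U\setminus\{X\}$, so Lemma~\ref{lem: spread} gives
\begin{equation}\label{eq: J}
J\geq 0,\qquad\log r_X+2\leq m+J,\qquad\text{and}\qquad L(U_1)\leq L(U)-J+\delta.
\end{equation}
We claim that, whatever the outcome of the step,
\begin{equation}\label{eq: psi step}
\Psi(U_1)\geq\lambda^\xi\psi-\tfrac12J-\delta.
\end{equation}

Suppose first that $X$ is the only particle on its side. Then $r_X=\rho$, so \eqref{eq: J} and \eqref{eq: psi up} give
\[ J\geq\log\rho-m\geq\tfrac12\log d\geq 2\lambda\psi. \]
The right-hand side of \eqref{eq: psi step} is therefore negative, and the claim holds.

Otherwise, remove $X$ from its side and assign $S_{\tau-1}$ to the side which contains $S_\tau$. This gives a cut $(A_1,B_1)$ of $U_1$ with $|A_1|=|A|-\xi$ and $\dist(A_1,B_1)\geq\rho-1$. As $\diam(U_1)\leq d+1$,
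\[
\Psi(U_1)\geq\lambda^{-|A_1|}\log\frac{\rho-1}{(d+1)^{1-1/(2n)}}\geq\lambda^\xi\psi-\frac{1}{\rho-1}-\frac1d\geq\lambda^\xi\psi-\delta.
\]
This proves \eqref{eq: psi step}. Together with \eqref{eq: J}, it implies
\begin{equation}\label{eq: V step}
V(U_1)-V(U)\leq 2\delta-\tfrac12J-(\lambda^\xi-1)\psi.
\end{equation}

\emph{Step 3: Averaging.} Theorem~\ref{thm: cross} bounds the probability that $A$ loses a particle. Lemma~\ref{lem: back} and \eqref{eq: J} bound the probability that it gains one:
\[
\PP_U(\xi=1)\geq\frac{1}{16n^2\log d}
\qquad\text{and}\qquad
\PP_U(\xi=-1)\leq\frac{\EE_U[\log r_X+2]}{\log\rho}\leq\frac{2m+2\EE_UJ}{\log d}.
\]
Our choice of $\lambda$ satisfies $\lambda-1\geq 2^{10}n^4\geq 16n^2(2m+4n)$. Therefore,
\[
\EE_U[\lambda^\xi-1]\geq(\lambda-1)\,\PP_U(\xi=1)-\PP_U(\xi=-1)\geq\frac{4n-2\EE_UJ}{\log d}.
\]
Taking expectations in \eqref{eq: V step}, we conclude that
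\[
\EE_UV(U_1)-V(U)\leq 2\delta-\Big(\frac12-\frac{2\psi}{\log d}\Big)\EE_UJ-\frac{4n\psi}{\log d}\leq 2\delta-\lambda\delta\leq-\delta.
\]
The second inequality uses \eqref{eq: psi up} to discard the term containing $J$, and \eqref{eq: psi low} to bound the last term. \qed

\begin{remark}[The order $\log d$ is optimal]\label{rem: sharp}
Let $n\geq 4$, and let $U$ consist of two connected sets $A$ and $B$ at distance $\rho$, each with at least two particles. Fix an integer $t\geq 1$ with $\rho-t>R$. Update the sides as in Step 2, and let $\sigma$ be the first step at which a particle changes sides. Through time $\sigma\wedge t$, the sides are nonempty and at least $\rho-t$ apart, so $\TT(R)\leq t$ requires $\sigma\leq t$.

By Lemma~\ref{lem: spread}, the nonnegative quantity $L(A)+L(B)$ starts at no more than $n\delta\leq 1$, and its increment in each of these steps is at most $\delta+m-(\log r_X+2)$. The sum of $\log r_X+2$ over the first $\sigma\wedge t$ steps is thus at most $(m+2)t$. Applying Lemma~\ref{lem: back} at each step, to whichever side contains $X$, gives
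\[ \PP_U(\TT(R)\leq t)\leq\PP_U(\sigma\leq t)\leq\frac{(m+2)\,t}{\log(\rho-t)}. \]
Since $\rho\geq d-n$, this is at most $\frac12$ when $t=\lfloor(\log d)/(3m+6)\rfloor$ and $d$ is large.
\end{remark}

\section{The stationary distribution}\label{sec: stat}

We close by deducing Theorem~\ref{thm: stat} from Theorem~\ref{thm: mean}. Following \cite[Section 7]{CGH}, we use the vertical segment of $n$ sites as a reference state. Configurations are now viewed up to translation, so those of diameter at most $R$ form a finite set $\KK$, which contains the segment.

\begin{proof}[Proof of Theorem~\ref{thm: stat}]
\emph{Existence and convergence.} The segment can be reached from any configuration. To see this, fix a highest particle $v$, and move the others, lowest first, to $v+(0,1),\dots,v+(0,n-1)$. At each stage, the vertical ray below the moving particle is vacant, as is the vertical ray which rises from its destination. These rays can be joined outside a large box, so the activation and the transport both have positive probability. The segment is also aperiodic, since it is unchanged when the activated particle's first step is onto a neighboring particle.

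By Theorem~\ref{thm: mean}, the time $\TT(R)$ to enter or return to $\KK$ has finite mean from every state. Observed at its visits to $\KK$, HAT is a finite Markov chain in which every state leads to the segment. Hence HAT hits or returns to the segment in finite expected time from every state. The convergence theorem for countable Markov chains now gives the first assertion.

\emph{The tail bound.} Write $K=n^{16n}$, and let $U\in\KK$ and $j\geq R$. Up to time $j$, the diameter is at most $2j$. Divide the time after the first step into blocks of length $s=\lceil eK\log(2j)\rceil\leq 3K\log j$. By Theorem~\ref{thm: mean} and Markov's inequality, a block which begins outside $\KK$ before time $j$ avoids $\KK$ with conditional probability at most $1/e$. Therefore,
\[
\PP_U(\TT(R)>j)\leq e^{-\lfloor(j-1)/s\rfloor}\leq\exp\Big(1-\frac{j}{3K\log j}\Big)\leq j^{-2}\exp\Big(-\frac{j}{4K\log j}\Big).
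\]
The last inequality holds because $K\leq j^{2/15}$ and $j\geq 2^{240}$.

Start HAT in $\KK$, and let $r\geq 2R$. If $\diam(U_t)\geq r$, then the most recent visit to $\KK$ took place at a time $t-j$ with $j\geq r-R\geq r/2$. Summing over $j$ and using the Markov property at time $t-j$, we find
\[
\PP_U(\diam(U_t)\geq r)\leq\sum_{j\geq r/2}j^{-2}\exp\Big(-\frac{j}{4K\log j}\Big)\leq\exp\Big(-\frac{r}{8K\log r}\Big).
\]
Letting $t\to\infty$ completes the proof.
\end{proof}

\end{document}
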